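\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{re}{Remark}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{exa}{Example}[section]

\newcommand{\ul}{{\underline{\lambda}}}
\newcommand{\um}{{\underline{\mu}}}
\newcommand{\un}{{\underline{\nu}}}
\newcommand{\uk}{{\underline{\kappa}}}
\newcommand{\ue}{{\underline{\emptyset}}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Newt}{\operatorname{Newt}}

\title{On the size of the decomposition numbers of
Ariki-Koike algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacon proved that the decomposition matrix of an Ariki-Koike algebra at
a root of unity is unitriangular with respect to Lusztig's $a$-function.
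We give a quantitative form of this theorem which concerns all the rows
of the matrix. Over any field, a composition factor $D$ of a Specht
module of rank $n$ has multiplicity at most $n^{Cg}$. Here $g$ is the
difference between the largest $a$-value of a composition factor and the
$a$-value of $D$, and $C$ is explicit and independent of $n$. In
particular, every factor of largest $a$-value has multiplicity one. We
also prove this last statement for the $a$-functions attached to all the
Uglov parametrizations.
\end{abstract}

\section{Introduction}

Consider the generic Hecke algebra of a finite reflection group and a
specialization of its parameters into a field. The decomposition matrix
records how the generic simple modules break up under this
specialization. For Weyl groups, Geck and Rouquier \cite{GR} found that
Lusztig's $a$-function puts this matrix in unitriangular form. The rows
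which meet the diagonal form the canonical basic set.

We are concerned with the Ariki-Koike algebra of type $G(d,1,n)$ over a
field $R$, with parameters
$$v\ \textrm{ of order } e\geq 2,\qquad u_c=v^{v_c}\quad(c=0,\dots,d-1).$$
Its Specht modules $S^\ul$ are indexed by the $d$-partitions of rank
$n$. An $a$-function depends on a weight $m=(m^{(0)},\dots,m^{(d-1)})$.
Assume that $R$ has characteristic $0$, that
$0\leq v_0\leq\dots\leq v_{d-1}<e$ and that $m^{(c)}=v_c-ce/d$ up to a
common constant. The main theorem of Jacon's paper \cite{J04} labels the
simple modules $D^\um$ by the FLOTW $d$-partitions of \cite{FLOTW} in
such a way that the numbers $d_{\ul,\um}=[S^\ul:D^\um]$ satisfy
\begin{equation}\label{jacon}
d_{\um,\um}=1,\qquad d_{\ul,\um}=0\ \textrm{ if }\ul\neq\um
\textrm{ and }a(\ul)\leq a(\um).
\end{equation}
This was extended to other weights, with Uglov $d$-partitions as labels,
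in \cite{J07,GJ,CGG}, and to arbitrary fields by Bowman \cite{Bo}.

These results describe the first non zero entry of each column. They do
not bound the other entries, and they do not say how a row outside the
basic set ends. For $d=1$, the second question is answered by James's
regularization theorem \cite{Ja76,Ja90}: the row of $\lambda$ ends with
a $1$, in the column of an explicit partition $\lambda^R$. Fayers
\cite{Fa} gave a $q$-analogue. The closest earlier work in higher level
is Jacon's note \cite{J13}; at roots of unity it concerns, as far as we
know, only cylindric $d$-partitions. A regularization theorem of another
kind, for the labels coming from cuspidal systems, is proved in
\cite{MNSS}.

Our purpose is to treat both questions. Let $a^*(\ul)$ be the largest
$a$-value of a composition factor of $S^\ul$. We show that it does not
depend on $R$ and that, for the weight of \cite{J04} and over any field,
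\begin{equation}\label{main}
d_{\ul,\um}\leq n^{C\,(a^*(\ul)-a(\um))},\qquad C=24\,e^2\max(d,e),
\end{equation}
for all $\ul$ and $\um$ (Theorem \ref{B}). The number $a^*(\ul)$ can be
much smaller than $a(\ul)$: for $d=1$, $e=2$ and $\lambda=(1^n)$, the
two numb` ers are $0$ and $\binom n2$. We have not met (\ref{main}) in
the literature, even for $d=1$. It implies that
\begin{equation}\label{reg}
[S^\ul]=\sum_{\um\in\Reg(\ul)}[D^\um]+
\sum_{a(\um)<a^*(\ul)}d_{\ul,\um}[D^\um]
\end{equation}
for a non empty set $\Reg(\ul)$ of labels of $a$-value $a^*(\ul)$. By a
second method, we prove (\ref{reg}) whenever the numbers $m^{(c)}-v_c$
are distinct modulo $e$ (Theorem \ref{A}). This covers all the Uglov
parametrizations. Examples show that the hypothesis on $m$ cannot be
dropped and that $\Reg(\ul)$ may have several elements.

Both proofs use a distributive lattice of fillings of $\ul$. For
(\ref{main}), we refine the $a$-sequences of \cite{J04} into a convexity
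inequality. We then count fillings with random signs, in the spirit of
the isolation lemma of \cite{MVV}. For general weights we use Newton
polytopes. Lemma \ref{vertex} is an analogue of a result of Fei on
$F$-polynomials \cite{Fe}, and Lemma \ref{chamber} is an elementary case
of the Chamber Ansatz \cite{BFZ}. The repetition of components comes
from Kashiwara's similarity of crystals \cite{Ka96}.

Section 2 collects the results that we quote, and Section 3 compares the
$a$-function with sums over nodes. Section 4 contains the combinatorial
work and ends with the two main theorems. The last section deals with
type $B_n$.

\section{Preliminaries}

Let $R$ be a field, let $v\in R^\times$ have finite order $e\geq2$ and
let $v_0,\dots,v_{d-1}$ be integers. The algebra $\mathcal H_{R,n}$ has
generators $T_0,\dots,T_{n-1}$, subject to the braid relations of type
$B$ and to
$$\prod_{c}(T_0-v^{v_c})=0,\qquad (T_i-v)(T_i+1)=0\quad(i\geq1).$$

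\subsection{Specht modules and residue sequences}

Let $\Pi^d_n$ be the set of $d$-partitions of rank $n$. A \emph{node} is
any triple $\gamma=(r,b,c)$ with $r,b\geq1$ and $0\leq c<d$. It lies in
the row $(r,c)$ and in the column $b$, and its residue is
$\res(\gamma)=b-r+v_c \bmod e$. It belongs to the diagram $[\ul]$ if $b$
is at most the length $\lambda^{(c)}_r$ of its row. Rows of length $0$
are allowed. An integer which is used as a residue is read modulo $e$.

For a module $M$ and a sequence of residues
$\mathbf i=(i_1,\dots,i_n)$, let $M_{\mathbf i}$ be the generalized
eigenspace of the Jucys-Murphy elements for the eigenvalues
$v^{i_1},\dots,v^{i_n}$. We say that $\mathbf i$ \emph{occurs} in $M$ if
$M_{\mathbf i}\neq0$. We use three standard facts.
\begin{itemize}
\item[(F1)] The classes $[S^\ul]$ generate the Grothendieck group
$R_0(\mathcal H_{R,n})$ \cite{DJM}.
\item[(F2)] $\dim S^\ul_{\mathbf i}$ is the number of standard tableaux
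of shape $\ul$ with residue sequence $\mathbf i$ \cite{JM}.
\item[(F3)] An element of $R_0(\mathcal H_{R,n})$ is determined by the
numbers $\dim M_{\mathbf i}$ (\cite[Theorem 3.17]{KL} and \cite{BK}).
\end{itemize}

\subsection{Links with quantum groups and Uglov $d$-partitions}

Fix a weight $m\in\mathbb R^d$. The \emph{position} of $\gamma=(r,b,c)$
is $x(\gamma)=b-r+m^{(c)}$.

\begin{df}
The weight $m$ is \emph{regular} if the numbers $m^{(c)}-v_c$ are
pairwise distinct in $\mathbb R/e\mathbb Z$.
\end{df}

Weights are regular unless otherwise stated. Then the residue and the
position of a node determine $c$ and $b-r$. Let $\delta$ be the minimum
of $1$ and of the distances between distinct positions of nodes of equal
residue. After renumbering the components, we may write
\begin{equation}\label{charge}
m^{(c)}=s_c-\zeta_c,\qquad s_c\in v_c+e\mathbb Z,\qquad
\zeta_0<\dots<\zeta_{d-1}<\zeta_0+e.
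\end{equation}
Ordering the $i$-nodes by position then gives the usual order attached
to the multicharge $(s_c)$.

Let $N_{i,t}(\ul)$ be the number of $i$-nodes of $[\ul]$ of position at
least $t$. For $\un$ and $\um$ of equal rank, write $\un\preceq\um$ if
$N_{i,t}(\un)\leq N_{i,t}(\um)$ for all $i$ and $t$. This is a partial
order.

Write the addable and removable $i$-nodes of $\ul$ as letters $A$ and
$R$, by increasing position, and cancel factors $RA$ as long as
possible. The operator $\tilde f_i$ adds the node of the last remaining
$A$, if there is one. The set $\Phi$ of \emph{Uglov} $d$-partitions is
generated from $\ue$ by these operators. We put
$\Phi_n=\Phi\cap\Pi^d_n$.

On the $\mathbb Q$-vector space with basis the $d$-partitions, let $f_i$
be the operator which adds an $i$-node in all possible ways. The
subspace $\mathcal M$ generated from $\ue$ by the $f_i$ is an
irreducible highest weight $\widehat{\mathfrak{sl}}_e$-module. Let
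$\{G(\um)\mid\um\in\Phi\}$ be its canonical basis at $q=1$.

\begin{thm}\label{canonical}
We have $G(\um)=\um+\sum_{\un\prec\um}g_{\un,\um}\,\un$ with
$g_{\un,\um}\in\mathbb N$.
\end{thm}

By Ariki's theorem, the $g_{\un,\um}$ are the decomposition numbers in
characteristic $0$; see \cite{Ar} and \cite[Chapter 6]{GJ}. The
triangularity for $\preceq$ comes from the proof of
\cite[Theorem 4.1]{DG} through the KZ functor, as in \cite[\S5]{CGG};
see also \cite{We,Bo}.

The word $s_1s_2\cdots s_L$, with indices modulo $e$, is reduced in the
affine Weyl group. Its Demazure module is described as follows.

\begin{thm}[Kashiwara {\cite[\S3.2]{Ka93}}]\label{demazure}
The span of the vectors $f_1^{\alpha_1}\cdots f_L^{\alpha_L}\ue$, for
$\alpha\in\mathbb N^L$, has as a basis the $G(\um)$ such that $\um$ is
of the form $\tilde f_1^{\alpha_1}\cdots\tilde f_L^{\alpha_L}\ue$.
\end{thm}

By (F2), the coefficient of $\ul$ in $f_{i_n}\cdots f_{i_1}\ue$ is
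$\dim S^\ul_{\mathbf i}$. By Theorem \ref{canonical}, the coefficient of
$\ul$ in a vector of $\mathcal M$ is a fixed integral combination of the
coefficients of the $\um\in\Phi$ with $\um\succeq\ul$. Hence (F3) gives
\begin{equation}\label{straight}
[S^\ul]=\sum_{\um\in\Phi_n,\ \um\succeq\ul}c_{\ul,\um}[S^\um],
\end{equation}
with integers $c_{\ul,\um}$ which do not depend on $R$.

\subsection{The $d$-partitions of Foda et al.}

We call $m$ a \emph{FLOTW weight} if $0\leq v_0\leq\dots\leq v_{d-1}<e$
and (\ref{charge}) holds with $s_c=v_c$. The weight of \cite{J04} is of
this kind, with $\delta=\min(1,e/d)$. For such a weight, $\um\in\Phi$ if
and only if the following conditions hold \cite{FLOTW}.
\begin{enumerate}
\item For all $r$, we have
$\mu^{(c)}_r\geq\mu^{(c+1)}_{r+v_{c+1}-v_c}$ for $c<d-1$, and
$\mu^{(d-1)}_r\geq\mu^{(0)}_{r+e+v_0-v_{d-1}}$.
\item For each $k>0$, some residue is missing from the ends of the rows
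of length $k$.
\end{enumerate}
The next lemma is a variant of \cite[Lemma 4.1]{J04}.

\begin{lmm}\label{rows}
Let $m$ be a FLOTW weight, let $\um\in\Phi$ and assume that
$\mu^{(c')}_{r'}<\mu^{(c)}_r$.
\begin{itemize}
\item[(a)] If $\gamma=(r,b,c)$ and $\gamma'=(r',b',c')$ have the same
residue and $b'\leq b$, then $x(\gamma')<x(\gamma)$.
\item[(b)] We have $m^{(c')}-r'<m^{(c)}-r+e-1$.
\end{itemize}
\end{lmm}
\begin{proof}
Write $b'-r'+v_{c'}=b-r+v_c+pe$, so that $r\geq r'+v_c-v_{c'}+pe$. If
$x(\gamma')\geq x(\gamma)$, then either $p\geq1$, or $p=0$ and
$c'\leq c$. In both cases, repeated use of condition 1 gives
$\mu^{(c')}_{r'}\geq\mu^{(c)}_r$. This proves (a). For (b), apply (a)
with $b'=1$ and $1\leq b\leq e$.
\end{proof}

\section{Symbols and $a$-functions}

The \emph{symbol} of $\ul$ is the list
$\beta_1(\ul)\geq\beta_2(\ul)\geq\cdots$ of the numbers
$\lambda^{(c)}_r-r+m^{(c)}$, taken over all rows. We put
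$\beta_0=+\infty$ and
$$a(\ul)=\sum_{h\geq1}(h-1)\bigl(\beta_h(\ul)-\beta_h(\ue)\bigr).$$
For rational $m$, this is the $a$-value defined by the Schur elements
(\cite[Proposition 5.5.11]{GJ}, recalled in \cite[\S4]{CJ}). For
$Y\in\mathbb R$, set $E_Y(\ul)=\sum_{h\geq1}\max(\beta_h(\ul)-Y,0)$.
Adding the nodes one at a time, we get
\begin{equation}\label{E}
E_Y(\ul)=E_Y(\ue)+\sum_i\int_Y^{Y+1}N_{i,t}(\ul)\,dt.
\end{equation}
Fix $H$ so large that $\beta_h(\ul)=\beta_h(\ue)$ for all $h\geq H$ and
all $\ul\in\Pi^d_n$.

\begin{lmm}\label{convex}
Let $\um,\un\in\Pi^d_n$. If $\beta_{h+1}(\um)\leq Y_h\leq\beta_h(\um)$
for $0\leq h\leq H$, then
$$a(\un)-a(\um)\geq\sum_{h=0}^H\bigl(E_{Y_h}(\um)-E_{Y_h}(\un)\bigr).$$
If $Y_h=\beta_h(\um)$ for all $h\geq1$, equality implies that $\um$ and
$\un$ have the same symbol. Moreover, $\un\prec\um$ implies
$a(\un)>a(\um)$.
\end{lmm}
\begin{proof}
Put $\sigma_h=\beta_1+\dots+\beta_h$. Summation by parts gives
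$$a(\un)-a(\um)=\sum_{h=0}^H(\sigma_h(\um)-\sigma_h(\un)).$$
We always have $\sigma_h\leq hY+E_Y$, with equality exactly when
$\beta_{h+1}\leq Y\leq\beta_h$. This gives the inequality. For
$Y_h=\beta_h(\um)$, equality forces $\beta_h(\un)\geq\beta_h(\um)$ for
all $h$. As the ranks agree, so do the symbols.

If $\un\prec\um$, the right-hand side is non negative by (\ref{E}). The
sum of the positions of the nodes depends only on the symbol, and it is
smaller for $\un$ than for $\um$. So the inequality is strict.
\end{proof}

An \emph{increasing statistic} is a function
$\ell(\ul)=\sum_{\gamma\in[\ul]}\psi_{\res(\gamma)}(x(\gamma))$, where
the $\psi_i:\mathbb R\to\mathbb R$ are non decreasing. It is
\emph{integral} if the $\psi_i$ take integer values. Clearly
$\un\preceq\um$ implies $\ell(\un)\leq\ell(\um)$.

\begin{lmm}\label{linear}
For each $\um\in\Pi^d_n$, there is an integral increasing statistic
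$\ell$ such that $\ell(\un)>\ell(\um)$ for all
$\un\in\Pi^d_n\setminus\{\um\}$ with $a(\un)\leq a(\um)$.
\end{lmm}
\begin{proof}
Take $Y_h=\beta_h(\um)$ for $h\geq1$ in Lemma \ref{convex}. Up to a
constant, $\ell_0=\sum_hE_{Y_h}$ is an increasing statistic. For the
$\un$ under consideration, $\ell_0(\un)>\ell_0(\um)$ unless $\un$ and
$\um$ have the same symbol.

Let $\ell_1(\un)$ be the number of rows $(r,c)$ such that
$\nu^{(c)}_r-r$ is not of the form $\mu^{(c)}_{r'}-r'$. It vanishes only
for $\un=\um$. Adding a node changes $\ell_1$ by $0$ or $\pm1$, and the
change depends only on the residue and the position of the node. So
$\ell_2(\un)=\ell_1(\un)+\frac2\delta\sum_{\gamma\in[\un]}x(\gamma)$ is
an increasing statistic up to a constant. If $\un\neq\um$ has the symbol
of $\um$, then $\ell_2(\un)>\ell_2(\um)$. Hence
$\ell_0+\varepsilon\ell_2$ satisfies the required inequalities for small
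$\varepsilon>0$. Finally, replace each $\psi_i$ by
$\lfloor M\psi_i\rfloor$ with $M$ large.
\end{proof}

\section{Fillings and $a$-functions}

\subsection{Notations and hypothesis}

We fix $n\geq1$ and put $L=(n+1)e$. A \emph{filling} of a multipartition
$\ul$ is a map $T:[\ul]\to\{1,\dots,L\}$ which decreases strictly along
rows and columns and satisfies $T(\gamma)\equiv\res(\gamma)\pmod e$. Its
\emph{type} is $\alpha\in\mathbb N^L$, where $\alpha_j$ is the number of
entries equal to $j$. Let $P_\ul$ be the sum of the monomials
$X_1^{\alpha_1}\cdots X_L^{\alpha_L}$ over the fillings of $\ul$. It is
the product of the polynomials of the components of $\ul$. We write
$\Newt(P)$ for the convex hull of the exponents of a polynomial $P$.

Let $\mathbf i(\alpha)$ be the residue sequence made of $\alpha_L$ terms
$L$, then $\alpha_{L-1}$ terms $L-1$, and so on. Adjacent nodes have
different residues. Hence
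\begin{equation}\label{exp}
\exp(X_1f_1)\cdots\exp(X_Lf_L)\,\ue=\sum_\ul P_\ul\,\ul,
\end{equation}
and for $\ul\in\Pi^d_n$ and $\sum_j\alpha_j=n$,
\begin{equation}\label{dim}
\dim S^\ul_{\mathbf i(\alpha)}=\alpha_1!\cdots\alpha_L!\cdot
\sharp\{\textrm{fillings of }\ul\textrm{ of type }\alpha\}.
\end{equation}

\subsection{Combinatorial properties}

If $T$ and $T'$ are fillings of $\ul$, so are their pointwise maximum
$T\vee T'$ and minimum $T\wedge T'$. The types of these two fillings
have the same sum as the types of $T$ and $T'$.

\begin{lmm}\label{vertex}
Every vertex of $\Newt(P_\ul)$ has coefficient $1$ in $P_\ul$.
\end{lmm}
\begin{proof}
If $T$ and $T'$ have type $\alpha$ and $\alpha$ is a vertex, then
$T\vee T'$ and $T\wedge T'$ both have type $\alpha$. Their entries have
the same sum, so $T=T'$.
\end{proof}

We also need a quantitative version.

\begin{lmm}\label{count}
Let $\ul\in\Pi^d_n$, let $\alpha\in\mathbb N^L$ have sum $n$ and let
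$J=\{j\mid\alpha_j>0\}$. Let $\theta$ and $\phi_j$ $(j\in J)$ be linear
forms on $\mathbb R^L$ such that $\phi_j(z)-z_j$ depends only on
$z_{j+1},\dots,z_L$. Assume that
$$\theta(z)+\sum_{j\in J}|\phi_j(z)|\leq\Gamma$$
whenever $\alpha+z$ is the type of a filling of $\ul$. Then $\ul$ has at
most $n^{3\Gamma}$ fillings of type $\alpha$.
\end{lmm}
\begin{proof}
For $\varepsilon\in\{\pm1\}^J$, give a filling of type $\alpha+z$ the
score $\theta(z)+\sum_j\varepsilon_j\phi_j(z)$. Let $T$ have type
$\alpha$. Let $\mathcal L_j(T)$ be the set of fillings of any type whose
entries larger than $j$ are exactly those of $T$, in the same nodes. Let
$g_j(T)$ be the average over $\varepsilon$ of the largest score on
$\mathcal L_j(T)$. Then
$$0=g_0(T)\leq g_1(T)\leq\dots\leq g_L(T)\leq\Gamma.$$

Let $j\in J$ and let $T'\in\mathcal L_j(T)$ also have type $\alpha$. Put
$D=\sharp(T^{-1}(j)\setminus T'^{-1}(j))$. We claim that
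\begin{equation}\label{gain}
g_j(T)\geq\tfrac12\bigl(g_{j-1}(T)+g_{j-1}(T')\bigr)+D.
\end{equation}
Fix all the signs except $\varepsilon_j$. The form $\phi_j$ equals $z_j$
on $\mathcal L_j(T)$, and it vanishes on $\mathcal L_{j-1}(T)$ and
$\mathcal L_{j-1}(T')$. So we can choose fillings $U$ and $U'$ of
largest score in the last two sets independently of $\varepsilon_j$. The
fillings $U\vee U'$ and $U\wedge U'$ lie in $\mathcal L_j(T)$, and they
have $z_j=D$ and $z_j=-D$ respectively. Use the first when
$\varepsilon_j=1$ and the second when $\varepsilon_j=-1$. The sum of
these two scores is the sum of the scores of $U$ and $U'$, plus $2D$.
Averaging gives (\ref{gain}).

In each set of the form $\mathcal L_j(T)$, choose once and for all a
filling $T'$ of type $\alpha$ with $g_{j-1}(T')$ maximal. Then
(\ref{gain}) gives $g_j(T)-g_{j-1}(T)\geq D$. Thus $T$ can be rebuilt,
from its largest entries down, by following these choices and making at
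most $\Gamma$ exchanges in total. An exchange is given by an element of
$J$ and two distinct nodes, so there are fewer than $n^3$ possible
exchanges. The number of sets of at most $\Gamma$ exchanges is therefore
at most $n^{3\Gamma}$.
\end{proof}

\subsection{The filling attached to a FLOTW $d$-partition}\label{flotw}

In this paragraph, $m$ is a FLOTW weight and $\um\in\Phi_n$. Lengths of
rows always refer to $\um$. Let $0=k_0<k_1<\dots<k_p=K$ be the distinct
lengths. By condition 2, we can choose integers
$\tau_K,\tau_{K-1},\dots,\tau_0$ successively so that:
\begin{itemize}
\item $0\leq\tau_K<e$ and $\tau_{k+1}\leq\tau_k\leq\tau_{k+1}+e-1$;
\item for $k\geq1$, no row of length $k$ ends with the residue $\tau_k$;
\item $\tau_k=\tau_{k+1}+e-1$ if $k\notin\{k_1,\dots,k_p\}$.
\end{itemize}
For $1\leq b\leq k\leq K$, put
$$\omega(k,b)=\tau_k+(k-b)(e-1),\qquad
W(k,b)=\{\omega(k,b)+1,\dots,\omega(k,b)+e-1\}.$$
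Note that $\omega(k,b)$ is non decreasing in $k$. In particular
$\omega(k,b)\geq\tau_b$.

\begin{df}
If $\gamma\in[\um]$ lies in the column $b$ and in a row of length $k$,
then $T_\um(\gamma)$ is the element of $W(k,b)$ which is congruent to
$\res(\gamma)$.
\end{df}

This element exists by the choice of $\tau_k$, and it is at most $L$.
The entries decrease by $e-1$ along rows. The node under an entry $j$
has residue $j-1$ and an entry smaller than $j+e-1$, hence smaller than
$j$. So $T_\um$ is a filling. We denote its type by $\alpha=\alpha(\um)$
and put $J=\{j\mid\alpha_j>0\}$.

\begin{exa}
Take $e=4$, $(v_0,v_1)=(0,1)$ and $\um=(2.2,2.2.1)$. With $\tau_2=3$ and
$\tau_1=4$, we get
$$T_\um=\left(\ \begin{matrix}8&5\\7&4\end{matrix}\ ,\quad
\begin{matrix}9&6\\8&5\\7&\end{matrix}\ \right),\qquad
\mathbf i(\alpha)=(1,0,0,3,3,2,1,1,0).$$
This is the $a$-sequence computed in \cite{J04}.
\end{exa}

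We think of $j$ as the time at which the nodes with entry $j$ are
removed. Given a filling of $\un$, let $\un[j]$ be the shape formed by
the entries larger than $j$. For $\um$, we always use $T_\um$. A node is
\emph{idle at time $j$} if it has residue $j$, does not belong to
$\um[j-1]$, and either lies in the first column or has its left
neighbour in $\um[j]$.

\begin{lmm}\label{idle}
\begin{itemize}
\item[(a)] If $j\leq\tau_{k-1}$, the nodes with entry $j$ lie in columns
$\geq k$.
\item[(b)] If $j\in W(k,b)$, a node which is idle at time $j$ lies in a
column $b'\leq b$ and in a row of length $k'<k$.
\end{itemize}
\end{lmm}
\begin{proof}
The entries in the column $b$ exceed $\tau_b$. This gives (a).

For (b), suppose first that the node is not in $[\um]$, so that
$b'=k'+1$. We may assume $k'\geq1$. The last node of the row has residue
$j-1$ and an entry larger than $j$, hence at least $j+e-1$. So
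$\tau_{k'}\geq j>\tau_b$, and $k'<b$.

Suppose now that the node is in $[\um]$. Its entry is at most $j-e$, so
a left neighbour would have an entry at most $j-1$. Hence $b'=1$. Also
$\omega(k',1)<j-e<\omega(k,b)\leq\omega(k,1)$, so $k'<k$.
\end{proof}

A \emph{path} is the evolution of a pair
$(i,t)\in\mathbb Z/e\mathbb Z\times\mathbb R$ through the times
$j=1,\dots,L$ under the following rules. If $j\not\equiv i$, nothing
happens. If $j\equiv i$, the pair does one of two things.
\begin{itemize}
\item It \emph{waits}, and is unchanged. This is allowed if all the
nodes of $\um$ with entry $j$ have position $\geq t$.
\item It \emph{moves} to $(i-1,t-1)$. This is allowed if all the nodes
which are idle at time $j$ have position $<t$.
\end{itemize}
By Lemmas \ref{idle}(b) and \ref{rows}(a), the nodes idle at time $j$
have smaller positions than the nodes with entry $j$. So one of the two
steps is always allowed. Thus a path starts at every pair, and every
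partial path can be completed.

\begin{lmm}\label{path}
Suppose that a path starts at $(i,t)$ and waits exactly at the times in
a set $I$. If $\un$ has a filling of type $\alpha+z$, then
$$N_{i,t}(\um)-N_{i,t}(\un)\geq-\sum_{j\in I}z_j.$$
In particular, if $\un$ has a filling of type $\alpha$, then
$\un\preceq\um$.
\end{lmm}
\begin{proof}
If $j\not\equiv i$, then $N_{i,t}(\un[j-1])=N_{i,t}(\un[j])$. If
$j\equiv i$, then
\begin{align*}
N_{i,t}(\un[j-1])&\leq N_{i,t}(\un[j])+\alpha_j+z_j,\\
N_{i,t}(\un[j-1])&\leq N_{i-1,t-1}(\un[j])+F_{i,t}.
\end{align*}
Here $F_{i,t}$ is the number of all the $i$-nodes $(r,1,c)$ of position
$\geq t$, and the second inequality is obtained by sending each node to
its left neighbour. For $\un=\um$, the first is an equality when waiting
is allowed, and the second is an equality when moving is allowed.
Chaining them along the path gives
$N_{i,t}(\un)\leq F+\sum_{j\in I}z_j$. The constant $F$ does not depend
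on $\un$, and it equals $N_{i,t}(\um)$.
\end{proof}

\begin{prp}\label{kink}
There are linear forms $\theta$ and $\phi_j$ $(j\in J)$, with
$\phi_j(z)-z_j$ depending only on $z_{j+1},\dots,z_L$, such that
$$a(\un)-a(\um)\geq\theta(z)+\frac{\delta}{8e^3}\sum_{j\in J}|\phi_j(z)|$$
whenever $\un\in\Pi^d_n$ has a filling of type $\alpha+z$.
\end{prp}
\begin{proof}
For $1\leq k\leq K$, let $y_k$ be the minimum of $m^{(c)}-r$ over the
rows of length $\geq k$. It is non decreasing in $k$, and constant for
$k_{s-1}<k\leq k_s$. We attach a pair $(k,b)$ with $j\in W(k,b)$ to each
time $j$ such that $\tau_K<j\leq\omega(K,1)+e-1$. This range contains
$J$.
\begin{itemize}
\item If $j\leq\tau_0$, define $k$ by $\tau_k<j\leq\tau_{k-1}$ and put
$b=k$.
\item If $j>\tau_0$, let $k$ be minimal with $j\leq\omega(k,1)+e-1$ and
put $b=1$. Then $k\geq2$ and $j>\omega(k-1,1)+e-1\geq\omega(k,1)$. As
$\omega(k,1)>\omega(k-1,1)$, the number $k-1$ is the length of a row.
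\end{itemize}
In both cases, the nodes with entry $j$ lie in columns $\geq b$ and in
rows of length $\geq k$. We say that $j$ belongs to the \emph{group} $s$
if $k_{s-1}<k\leq k_s$. It is \emph{flat} if moreover $k>k_{s-1}+e$,
which happens only in the first case. A group contains at most
$(e+1)(e-1)$ times which are not flat. We shall choose some starting
pairs whose paths branch at all these times.

\smallskip\noindent\underline{Times which are not flat}.
Let $j$ be such a time and put $j_0=j-(k-b)(e-1)\in W(k,k)$. Consider
the nodes of residue $j_0$ in columns $\geq k$ and in rows of length
$\geq k$, whether or not they belong to $[\um]$. Let $t_0$ be the least
of their positions. Then $y_k+k\leq t_0\leq y_k+k+e-1$. We choose the
starting pair $(j_0,t_0)$.

By Lemma \ref{idle}(a), it may wait at all times before $j_0$. For
$0\leq q\leq k-b$, the number $t_0-q$ is the least position of a node of
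residue $j_0-q$ in a column $\geq k-q$ and in a row of length $\geq k$.
By Lemmas \ref{idle}(b) and \ref{rows}(a), the pair may therefore move
at each of the times $j_0+q(e-1)\in W(k,k-q)$. The last of these times
is $j$, and then it may also wait. So there are two paths which agree
before $j$, of which exactly one waits at $j$. Taking the larger of the
two bounds of Lemma \ref{path}, we get
\begin{equation}\label{one}
N_{j_0,t_0}(\um)-N_{j_0,t_0}(\un)\geq
(\textrm{a linear form in }z)+\tfrac12|\phi_j(z)|,
\end{equation}
with $\phi_j$ of the required shape.

\smallskip\noindent\underline{Flat times}.
Fix a group $s$ which contains flat times, and put $k^*=k_{s-1}+e$ and
$y=y_{k_s}$. The flat times of the group are the $j$ with
$\tau_{k_s}<j\leq\tau_{k^*}$, and for these we have
$k=k^*+1+\lfloor(\tau_{k^*}-j)/(e-1)\rfloor$. Put
$$t(j)=y+k^*+\Bigl\lfloor\frac{\tau_{k^*}-j}{2e-1}\Bigr\rfloor,
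\qquad\textrm{so that}\qquad y+k^*\leq t(j)\leq y+k.$$
By Lemma \ref{idle}(a), the nodes with entries $\leq j$ have position
$\geq y+k$. Those with entry $j+e-1\leq\tau_{k-2}$ have position
$\geq y+k-1$. Each of $j$ and $j+e$ lies in some $W(k',k')$ with
$k_{s-1}<k'\leq k_s$. So the nodes which are idle at these two times lie
in rows of length $\leq k_{s-1}$, hence in columns $\leq k_{s-1}+1$. By
Lemma \ref{rows}(b), their positions are smaller than $y+k^*$.

A pair which equals $(j,t(j))$ just before the time $j$ thus has two
options. It can wait at $j$ and move at $j+e$, or move at $j$ and wait
at $j+e-1$. In both cases it equals $(j-1,t(j)-1)$ just before the time
$j'=j+2e-1$. If $j'$ is a flat time of the group, this pair is
$(j',t(j'))$.

For each class modulo $2e-1$ of flat times of the group, with first
element $j_0$, we choose the starting pair $(j_0,t_0)$ where
$t_0=t(j_0)$. It may wait at all times before $j_0$. It can then take
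either option, independently, at each time of the class. Lemma
\ref{path} gives
\begin{equation}\label{many}
N_{j_0,t_0}(\um)-N_{j_0,t_0}(\un)\geq
(\textrm{a linear form in }z)+\tfrac12\sum_j|z_j-z_{j+e-1}|,
\end{equation}
where $j$ runs over the class. We put $\phi_j(z)=z_j-z_{j+e-1}$.

\smallskip\noindent\underline{Summation}.
Put $\pi_s=y_{k_s}+k_s$ and $\pi_0=-\infty$. Then
$\pi_{s+1}\geq\pi_s+1$. For the group $s$, we have chosen at most
$e^2+2e-2$ starting pairs $(j_0,t_0)$, counted with repetitions. All of
them satisfy $\pi_{s-1}+1\leq t_0\leq\pi_s+e-1$. For each of them,
choose $Y\in[t_0-1,t_0]$ such that $N_{j_0,t}=N_{j_0,t_0}$ for
$Y<t<Y+\delta$. By (\ref{E}), the function $E_Y-\delta N_{j_0,t_0}$ is a
constant plus a non negative combination of functions $N_{i,t}$.

For $s\geq1$, the symbol of $\um$ has an entry in $[\pi_s,\pi_s+e-1]$.
This is clear if the minimum $y_{k_s}$ is attained on a row of length
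$k_s$. Otherwise it is attained on a longer row, and Lemma \ref{rows}(b)
applies to any row of length $k_s$. Suppose that $Y$ and $Y'$ come from
groups $s$ and $s'\geq s+2e+1$. Then $Y<\pi_{s+e}$ and
$\pi_{s+e}+e-1<\pi_{s'-1}\leq Y'$, so an entry of the symbol lies
strictly between them. Hence an interval
$[\beta_{h+1}(\um),\beta_h(\um)]$ contains at most
$(2e+1)(e^2+2e-2)\leq4e^3$ of the chosen numbers $Y$.

Increasing $H$ if necessary, we can therefore find $4e^3$ sequences
$(Y_h)$ as in Lemma \ref{convex} which together use all the chosen
numbers. Averaging the resulting inequalities, we see that
$a(\un)-a(\um)$ is at least
$$\frac{\delta}{4e^3}\sum_{(j_0,t_0)}
\bigl(N_{j_0,t_0}(\um)-N_{j_0,t_0}(\un)\bigr)$$
plus a fixed non negative combination of differences
$N_{i,t}(\um)-N_{i,t}(\un)$. We apply (\ref{one}) and (\ref{many}) to
the displayed sum and Lemma \ref{path} to the other terms.
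\end{proof}

\subsection{Arbitrary regular weights}

For a general weight we have no explicit filling like $T_\um$, and we
argue indirectly. We shall change the level, the charges $v_c$ and the
weight, but $L$ stays fixed. Let $\mathcal S$ be the set of finite sums
of products of polynomials $P_\kappa$, where $\kappa$ is a partition
with any charge.

\begin{lmm}\label{chamber}
Each $X_j$ is a quotient of two non zero elements of $\mathcal S$.
\end{lmm}
\begin{proof}
Let $s\leq L$ be maximal with $s\equiv j\pmod{e-1}$. Let $\kappa$ be the
partition of charge $s$ whose columns have lengths $s,s-(e-1),\dots,j$.
Let $\kappa^-$ be obtained by deleting the last column. In a filling of
$\kappa$ or $\kappa^-$, the first entry is at most $s$, and the entries
decrease by at least $e-1$ along a row. So a column of length $l$ must
contain $l,l-1,\dots,1$, and this does define a filling. Hence
$P_\kappa=X_1\cdots X_jP_{\kappa^-}\neq0$. Comparing $j$ and $j-1$ gives
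the lemma.
\end{proof}

For an increasing statistic $\ell$ and $l\in\mathbb R$, let $V_l$ be the
$\mathbb Q$-span of the $P_\ul$ with $\ell(\ul)\geq l$. Here $\ul$ may
have any rank.

\begin{lmm}\label{span}
The following statements hold for every level and every regular weight.
\begin{itemize}
\item[(a)] If a sum of polynomials $P_\ul$ lies in $V_l$, so does each
term.
\item[(b)] If $\um=\tilde f_1^{\alpha_1}\cdots\tilde f_L^{\alpha_L}\ue$
and $P_\um\in V_l$, then $\ell(\um)\geq l$.
\end{itemize}
\end{lmm}
\begin{proof}
Write the vector (\ref{exp}) as $\sum_{\um\in\Phi}B_\um G(\um)$, with
polynomials $B_\um$. Then $P_\ul=\sum_\um g_{\ul,\um}B_\um$, where
$g_{\um,\um}=1$. By Theorem \ref{demazure}, $B_\um\neq0$ exactly when
$\um$ has the form given in (b), and these polynomials are linearly
independent. By Theorem \ref{canonical}, $V_l$ is spanned by the $B_\um$
with $\ell(\um)\geq l$. Both statements follow, because
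$g_{\ul,\um}\geq0$.
\end{proof}

\begin{prp}\label{separation}
Let $\um\in\Phi_n$ and let $\ell$ be an integral increasing statistic.
Let $Q$ be the sum of the $P_\un$ with $\un\in\Pi^d_n$ and
$\ell(\un)>\ell(\um)$. Then $\Newt(P_\um)\not\subset\Newt(Q)$.
\end{prp}
\begin{proof}
Every sequence of $n$ residues is a subsequence of $(L,\dots,1)$, so
$P_\um\neq0$. Assume that $\Newt(P_\um)\subset\Delta=\Newt(Q)$, and put
$l=\ell(\um)+1$.

\smallskip\noindent\underline{First step}.
Let $w$ be the number of exponents of $Q$. Let $h_0$ be the sum of the
monomials with exponent in $w\Delta$. An exponent of $h_0P_\um$ lies in
$(w+1)\Delta$. It is thus a non negative combination of the exponents of
$Q$, with coefficients of sum $w+1$. One of these coefficients is at
least $1$, so it is also an exponent of $h_0Q$. Hence $Mh_0Q-h_0P_\um$
has non negative coefficients for some integer $M>0$. Clearing
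denominators with Lemma \ref{chamber}, we find $h,h'\in\mathcal S$ with
$h\neq0$ and $hP_\um+h'=MhQ$. Therefore, for all $N\geq1$,
\begin{equation}\label{power}
hP_\um^N+h'\sum_{k=0}^{N-1}(MQ)^kP_\um^{N-1-k}=h(MQ)^N.
\end{equation}

\noindent\underline{Second step}.
Replace each component $c$ by $N$ components with charge $v_c$ and
distinct weights in $[m^{(c)},m^{(c)}+\delta/2]$. Add a set of auxiliary
components, independent of $N$, such that $h$ and $h'$ are sums of
polynomials $P_\uk$ of multipartitions $\uk$ on these components. We fix
their weights so that the total weight is regular for every $N$.

We may assume that $\psi_i$ is constant on $[x,x+\delta/2]$ for each
original position $x$ of an $i$-node. A multipartition of the new level
is a tuple $(\uk,\un_1,\dots,\un_N)$. Its polynomial is
$P_\uk P_{\un_1}\cdots P_{\un_N}$ and its statistic is
$\ell(\uk)+\sum_k\ell(\un_k)$. Only finitely many $\uk$ have a filling;
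let $A\in\mathbb N$ bound $|\ell(\uk)|$ for these.

The right-hand side of (\ref{power}) lies in $V_{Nl-A}$. The left-hand
side is a sum of polynomials of the new level, where we take $\un_N=\ue$
in the terms containing $h'$. By Lemma \ref{span}(a), $hP_\um^N$ is a
linear combination of products
\begin{equation}\label{products}
P_\uk P_{\un_1}\cdots P_{\un_N}\qquad\textrm{with}\qquad
\textstyle\sum_k\ell(\un_k)\geq Nl-2A.
\end{equation}

\noindent\underline{Third step}.
Let $\mathcal B$ be the subalgebra of
$\mathbb Q[X_1,\dots,X_L,U,Z^{\pm1}]$ generated by $Z$ and the elements
$UZ^{l-\ell(\un)}P_\un$, where $\un$ is any $d$-partition. Only finitely
many of these elements are non zero, so $\mathcal B$ is noetherian. By
(\ref{products}), the module $h\,\mathcal B[UP_\um]$ is contained in the
finitely generated $\mathcal B$-module
$\sum_\uk Z^{-2A}P_\uk\mathcal B$. So $UP_\um$ is integral over
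$\mathcal B$.

Take an equation of integral dependence, of degree $N$ say, and extract
the coefficient of $U^NZ^0$. It expresses $P_\um^N$ as a linear
combination of products $P_{\un_1}\cdots P_{\un_k}P_\um^{N-k}$ with
$k\geq1$ and $\ell(\un_1)+\dots+\ell(\un_k)\geq kl$. Thus, in level
$Nd$, the polynomial of $(\um,\dots,\um)$ lies in $V_{N\ell(\um)+1}$.

Now write $\um=\tilde f_{i_n}\cdots\tilde f_{i_1}\ue$. Repeating the
components $N$ times repeats each letter $A$ or $R$ exactly $N$ times.
Hence $(\um,\dots,\um)=\tilde f_{i_n}^N\cdots\tilde f_{i_1}^N\ue$. As
$(i_1,\dots,i_n)$ is a subsequence of $(L,\dots,1)$, this contradicts
Lemma \ref{span}(b).
\end{proof}

\subsection{Principal results}

\begin{thm}\label{A}
Let $R$ be any field and let $m$ be a regular weight. The simple
$\mathcal H_{R,n}$-modules can be labeled $D^\um$, $\um\in\Phi_n$, so
that (\ref{jacon}) holds. For $\ul\in\Pi^d_n$, put
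\begin{align*}
a^*(\ul)&=\max\{a(\um)\mid d_{\ul,\um}\neq0\},\\
\Reg(\ul)&=\{\um\in\Phi_n\mid d_{\ul,\um}\neq0,\ a(\um)=a^*(\ul)\}.
\end{align*}
Then $a^*(\ul)$ and $\Reg(\ul)$ do not depend on $R$, and
$d_{\ul,\um}=1$ for every $\um\in\Reg(\ul)$.
\end{thm}

The first assertion is the known result of \cite{J04,J07,GJ,Bo}. We
prove it again because this takes only a few lines.

\begin{proof}
Let $\um\in\Phi_n$ and let $\Omega$ be the set of
$\un\in\Pi^d_n\setminus\{\um\}$ with $a(\un)\leq a(\um)$. By Lemma
\ref{linear} and Proposition \ref{separation}, there is a linear form
$\varphi$ whose maximum on $\Newt(P_\um)$ exceeds all its values on the
$\Newt(P_\un)$, $\un\in\Omega$. After a small perturbation, this maximum
is attained at a single vertex $\alpha$.

By (\ref{dim}), the sequence $\mathbf i(\alpha)$ occurs in $S^\um$, but
in no $S^\un$ with $\un\in\Omega$. Let $D^\um$ be a composition factor
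of $S^\um$ in which it occurs. Then $d_{\un,\um}=0$ for $\un\in\Omega$.
So the $D^\um$ are pairwise non isomorphic, and the matrix
$(d_{\un,\um})_{\un,\um\in\Phi_n}$ is triangular. By (F1) and
(\ref{straight}), the $[S^\um]$ with $\um\in\Phi_n$ generate
$R_0(\mathcal H_{R,n})$. Hence there are no other simple modules and the
matrix is invertible over $\mathbb Z$. This proves (\ref{jacon}).

It follows that $\Reg(\ul)$ consists of the $\um$ of largest $a$-value
among those with $c_{\ul,\um}\neq0$, and that $d_{\ul,\um}=c_{\ul,\um}$
for these $\um$. This gives the independence of $R$. Let
$\um\in\Reg(\ul)$. By (\ref{straight}) and (\ref{dim}),
$$P_\ul=d_{\ul,\um}P_\um+\sum_{\un\in\Omega\cap\Phi_n}c_{\ul,\un}P_\un.$$
So $\alpha$ is the only point where $\varphi$ is maximal on
$\Newt(P_\ul)$, and its coefficient in $P_\ul$ is divisible by
$d_{\ul,\um}$. Lemma \ref{vertex} gives $d_{\ul,\um}=1$.
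\end{proof}

\begin{thm}\label{B}
Let $R$ be any field and let $m$ be a FLOTW weight. For all
$\ul\in\Pi^d_n$ and $\um\in\Phi_n$, we have
$$d_{\ul,\um}\leq n^{C\,(a^*(\ul)-a(\um))},\qquad C=24\,e^3/\delta.$$
For the weight of \cite{J04}, $C=24\,e^2\max(d,e)$. Moreover,
$\Reg(\ul)$ consists of the elements of largest $a$-value among the
$\um\in\Phi_n$ such that $\ul$ has a filling of type $\alpha(\um)$.
\end{thm}
\begin{proof}
Put $\alpha=\alpha(\um)$. By Lemmas \ref{path} and \ref{convex}, if
$\mathbf i(\alpha)$ occurs in $S^\un$, then $\un=\um$ or
$a(\un)>a(\um)$. By (\ref{jacon}), it therefore occurs in no composition
factor of $S^\um$ other than $D^\um$. Hence
$\dim D^\um_{\mathbf i(\alpha)}\geq\alpha_1!\cdots\alpha_L!$. By
(\ref{dim}), $d_{\ul,\um}$ is at most the number of fillings of $\ul$ of
type $\alpha$.

Suppose that $\ul$ has a filling of type $\alpha+z$. Then
$\mathbf i(\alpha+z)$ occurs in a composition factor $D^\un$ of $S^\ul$,
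hence in $S^\un$. So $\un$ has a filling of type $\alpha+z$, and
$a(\un)\leq a^*(\ul)$. By Proposition \ref{kink}, the hypothesis of
Lemma \ref{count} holds, after rescaling $\theta$, with
$\Gamma=8e^3(a^*(\ul)-a(\um))/\delta$. This gives the bound.

For $z=0$, the same $\un$ satisfies $\un\preceq\um$. So if $\ul$ has a
filling of type $\alpha$, then $a(\um)\leq a^*(\ul)$, and equality
forces $\um=\un\in\Reg(\ul)$. Conversely, if $\um\in\Reg(\ul)$, such a
filling exists by the first paragraph.
\end{proof}

\begin{re}
Sequences such as the $\mathbf i(\alpha)$ in the proof of Theorem
\ref{A} are the subject of the Dipper-James-Murphy conjecture and its
variants. For earlier work on them, see \cite{AJ,J18,J19}.
\end{re}

\begin{exa}
The uniqueness in James's theorem fails in higher level. Take $e=d=2$,
$(v_0,v_1)=(0,1)$ and $m=(0,0)$, which is the weight of \cite{J04}. By
(F2) and (F3),
$$[S^{(1,1)}]=[D^{(2,\emptyset)}]+[D^{(\emptyset,2)}],$$
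and both factors have $a$-value $0$.
\end{exa}

\begin{exa}
Regularity cannot be omitted. For any weight, define the $a$-value of a
simple module as the least $a$-value of a Specht module containing it.
Take $e\geq3$, $d=4$ and $m=(v_0,\dots,v_3)=(0,0,1,1)$. By (F2) and
(F3),
$$[S^{(1,1,1,1)}]=[S^{(2,2,\emptyset,\emptyset)}]
+2[S^{(2,\emptyset,1.1,\emptyset)}]+[S^{(\emptyset,\emptyset,1.1,1.1)}].$$
A $4$-partition with residues $0,0,1,1$ has its nodes in positions
$0,0,1,1$. By (\ref{E}), all such $4$-partitions have the same symbol.
So all the composition factors of $S^{(1,1,1,1)}$ have the same
$a$-value, and one of them has multiplicity at least $2$.
\end{exa}

\begin{re}
We do not know whether the bound of Theorem \ref{B} extends to all
regular weights, nor whether $n$ can be replaced in it by a constant.
Counting fillings cannot give the latter. Indeed, for $d=1$, $\mu=(n)$
and $\lambda=(n-e,e)$, the number of fillings of type $\alpha(\mu)$ is
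unbounded, while $a^*(\lambda)-a(\mu)=e$ for $n>2e$.
\end{re}

\section{Consequences for Hecke algebras of type $B_n$}

Let $A>0$ and $B\geq0$ be integers. Consider the Hecke algebra of type
$B_n$ with relations
$$(T_0-y^B)(T_0+1)=0,\qquad (T_i-y^A)(T_i+1)=0\quad(i\geq1).$$
Up to a positive factor, Lusztig's $a$-invariants are given by the
weight $m=(B/A,0)$. We specialize $y$ to an element $\xi$ of a field $R$
of characteristic different from $2$. We assume that $v=\xi^A$ has
finite order $e\geq2$ and that $\xi^Bv^s=-1$ for some integer $s$. If
there is no such $s$, the decomposition matrix is given by those of type
$A$ \cite{DJ}.

\begin{prp}
Under these hypotheses, each composition factor of largest $a$-value of
a Specht module has multiplicity one. If $A=B$, then $e$ is even and
$$d_{\ul,\um}\leq n^{24e^3(a^*(\ul)-a(\um))}$$
for all $\ul$ and $\um$, where $a$ is attached to $m=(1,0)$.
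\end{prp}
\begin{proof}
After rescaling $T_0$, we have $(v_0,v_1)=(0,s)$. If $m$ were not
regular, then $B/A+s$ would lie in $e\mathbb Z$, which gives
$-1=\xi^Bv^s=1$. So Theorem \ref{A} applies. If $A=B$, then
$-1=v^{e/2}$ and we may take $(v_0,v_1)=(1,e/2)$. Then $m=(1,0)$ is a
FLOTW weight with $\delta=1$, and Theorem \ref{B} applies.
\end{proof}

\begin{re}
The first statement fails in type $D_4$. Take $e=2$, $(v_0,v_1)=(0,1)$,
$m=(0,0)$ and $n=4$. The automorphism $T_0\mapsto-T_0$ fixes the Hecke
algebra of type $D_4$ pointwise. It exchanges the two residues, hence
the two components of each label. By condition 2, it fixes no simple
module. By (F2) and (F3), it fixes $[S^{(2,1.1)}]$. So all the
multiplicities in the restriction of $S^{(2,1.1)}$ to type $D_4$ are
even, although this restriction is the specialization of a generic
simple module.
\end{re}

\end{document}
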